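# Anomalies of All Orders and Small Denominators in the Magnetic Susceptibility of the XXZ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the critical phase of the $S=1/2$ XXZ chain, the energy per site $\epsilon(m)$ can be singular at zero magnetization, and its fourth derivative $A$ has been proposed as a probe of this anomaly. We determine the anomaly to all orders for every $\Delta=\cos\gamma\in(-1,1)$ and decide when the resulting series converges. With $\xi=\gamma/(\pi-\gamma)$, it converges if and only if $\xi$ is rational or $|\tan\pi k\xi|$ grows at most exponentially in $k$. It therefore converges for almost every $\Delta$, but on a dense set of $\Delta$ it diverges for every $m\ne0$. We give a weighted summation that recovers the exact energy at small $m$ even there. The expansion also identifies the first divergent derivative of $\epsilon$ at every anisotropy.

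## I. Introduction

The low-energy properties of a quantum spin system are reflected in its response to a weak magnetic field. A gap produces a kink in the energy per site $\epsilon(m)$ at zero magnetization. A gapless system has no kink, but irrelevant interactions can make a higher derivative diverge. Such a divergence is called an anomaly.

Aiba and Nomura [1] proposed to look for anomalies in $A=\epsilon^{(4)}$ as well as in the susceptibility $\chi=1/\epsilon''$. From diagonalization of the XXZ chain and a scaling argument, they concluded that $A$ diverges for $\Delta>1/2$, in agreement with Yang and Yang [2]. They left open the region $\Delta<0$ and the point $\Delta=\cos(\pi/5)$, where their leading term vanishes.

The first corrections to the quadratic term of $\epsilon$ are known. Lukyanov [3] obtained their amplitudes by the Wiener–Hopf method, in the form developed in Ref. [4], and noted that logarithms appear at special anisotropies. Sirker and Bortz [5] computed further terms. Tanikawa, Takasan and Katsura [6] studied a related double series for the response to a flux. Bajnok, Balog and Vona [7] organized the Wiener–Hopf iteration to all orders for integrable field theories. For the six-vertex model, the quadratic term is proved in Ref. [8], and an expansion about saturation is given for the chain in Ref. [9]. To our knowledge, the expansion of the chain about $m=0$ has not been controlled to all orders, and its convergence has not been decided.

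In this paper, we settle both questions for all $-1<\Delta<1$. We prove an expansion in $m^2$ and $|m|^{4\xi}$, with logarithms at resonant $\xi$. Our main result concerns the amplitudes $c_{0k}$ of the powers $|m|^{2+4k\xi}$, which come from umklapp scattering. For irrational $\xi$, the quantities

$$\max_{k\le n}|c_{0k}|^{1/k}\qquad\text{and}\qquad \tau_n=\max_{k\le n}|\tan\pi k\xi|^{1/k}$$

agree up to a factor bounded uniformly in $n$. Convergence of the weak-field expansion is thus an arithmetic property of the anisotropy. We also show how to sum the series when it diverges.

The plan is as follows. Section II reduces the problem to a Hankel operator. Section III derives the expansion, and Sec. IV compares it with known solutions. Section V proves the convergence criterion and the summation formula. Section VI classifies the anomalies, and Sec. VII concludes.

## II. Method: Energy as a Function of Magnetization

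### A. Model

We consider the periodic chain of even length $N$,

$$\mathcal H=\sum_{j=1}^N\left(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y+\Delta S_j^zS_{j+1}^z\right).$$

Let $E(N,M)$ be its lowest energy at magnetization $M$, and let $\epsilon(m)$ be the limit of $E(N,M)/N$ as $M/N\to m$. This function is even, so we take $m>0$ in derivations. For $\Delta=\cos\gamma$ with $0<\gamma<\pi$, we put

$$\xi=\frac{\gamma}{\pi-\gamma},\qquad p=\frac1\xi,\qquad K=\frac{1+\xi}{2},\qquad v=\frac{\pi\sin\gamma}{2\gamma}.$$

The scaling dimension used in Ref. [1] is $x_T=2+2\xi$.

We rely on the following established form of the Bethe-ansatz solution [2,10,11]. Let

$$\mathcal K_n(\theta)=\frac{\gamma}{\pi^2}\,\frac{\sin n\gamma}{\cosh(2\gamma\theta/\pi)-\cos n\gamma}.$$

For each $B\in(0,\infty]$, the equation

$$\rho(\theta)+\int_{-B}^B\mathcal K_2(\theta-\theta')\rho(\theta')\,d\theta'=\mathcal K_1(\theta)\tag{1}$$

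has a unique solution. Each $m\in[0,1/2)$ corresponds to exactly one $B$, with $B=\infty$ at $m=0$, and

$$m=\frac12-\int_{-B}^B\rho,\qquad \epsilon(m)=\frac\Delta4-2\pi v\int_{-B}^B\mathcal K_1\rho .\tag{2}$$

### B. Reduction to a Hankel operator

The Fourier transform of $\mathcal K_n$ is $\sinh[\frac\pi2(p+1-n)\omega]/\sinh[\frac\pi2(p+1)\omega]$. Hence the inverse of $1+\mathcal K_2*$ is an operator $1+d\,*$ with multiplier $D(i\omega)$, where

$$D(z)=\frac12\left[1+\tan\frac{\pi z}{2}\cot\frac{\pi z}{2\xi}\right],\qquad D(0)=K .$$

This inverse maps $\mathcal K_1$ to $\rho_\infty=1/(2\pi\cosh\theta)$.

Extend $\rho$ to the real line by Eq. (1), and split it into the parts inside and outside $[-B,B]$. Then $\rho_{\rm in}+(1+d\,*)\rho_{\rm out}=\rho_\infty$. We integrate this identity against $1$ and against $\mathcal K_1$, and also restrict it to $\theta>B$. With $f(\theta)=\rho(B+\theta)$ for $\theta>0$, the results are

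$$m=2K\int_0^\infty f,\qquad \epsilon(m)-\epsilon(0)=4\pi v\int_0^\infty\rho_\infty(B+\theta)f(\theta)\,d\theta,$$

$$(W+H)f=\rho_\infty(B+\cdot).\tag{3}$$

Here $W$ is $1+d\,*$ restricted to the half-line, and $H$ has kernel $d(2B+\theta+\theta')$.

Define

$$G(z)=\sqrt{\frac\pi K}\;\frac{\Gamma\!\left(1+\frac{(p+1)z}2\right)}{\Gamma\!\left(1+\frac{pz}2\right)\Gamma\!\left(\frac{1+z}2\right)}\left(\frac{p^p}{(p+1)^{p+1}}\right)^{z/2}.$$

The reflection formula gives $G(z)G(-z)D(z)=1$. In $\operatorname{Re}z\ge0$, the function $G$ has no zeros or poles, and it tends to $1$ at infinity by Stirling's formula. It is positive on the positive axis, and $G(0)=K^{-1/2}$.

Let $\mathcal G$ be the invertible operator on $L^2(0,\infty)$ that multiplies Laplace transforms by $G$. Write $e_z(\theta)=e^{-z\theta}$ and $\Pi_zu=e_z\int_0^\infty e_zu$. Plancherel's theorem and the definition of $\mathcal G$ give

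$$\mathcal G^*W\mathcal G=1,\qquad \mathcal G^*e_z=G(z)e_z,\qquad \mathcal G^*\Pi_z\mathcal G=G(z)^2\Pi_z .$$

Put $\kappa_0=\min(\xi,1/2)$. Let $\mathcal C$ run counterclockwise around the half-strip $\operatorname{Re}z\ge\kappa_0$, $|\operatorname{Im}z|\le\eta$, for any $\eta>0$. Deforming the Fourier integral gives $d(\theta)=-\frac1{2\pi i}\int_{\mathcal C}D(z)e^{-z\theta}dz$ for $\theta>0$. Therefore

$$T:=-\mathcal G^*H\mathcal G=\frac1{2\pi i}\int_{\mathcal C}G(z)^2D(z)\,e^{-2Bz}\,\Pi_z\,dz .\tag{4}$$

Now substitute $f=\mathcal Gu$ in Eq. (3) and expand $\rho_\infty$ in exponentials. This gives $(1-T)u=\pi^{-1}G(1)e^{-B}g$, where

$$g=\sum_{j\ge0}g_jx^je_{2j+1},\qquad g_j=(-1)^j\frac{G(2j+1)}{G(1)},\qquad x=e^{-2B}.$$

The operator $1-T$ is invertible because $W+H\ge\inf_\omega D(i\omega)>0$. Also $u\in L^1$, because $T$ maps $L^2$ into $L^1$, and so $\int f=G(0)\int u$. Set

$$\mathcal M=\int_0^\infty(1-T)^{-1}g,\qquad \mathcal E=2\int_0^\infty g\,(1-T)^{-1}g,\qquad m_0=\frac{2\sqrt K\,G(1)}{\pi}.$$

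We obtain the exact representation

$$\mu:=\frac{|m|}{m_0}=e^{-B}\mathcal M,\qquad \epsilon(m)-\epsilon(0)=\frac{\pi v}{2K}\,m^2F,\qquad F=\frac{\mathcal E}{\mathcal M^2}.\tag{5}$$

### C. Residues

The poles in Eq. (4) lie among the odd integers $n$ and the numbers $2k\xi$. The two families meet exactly when $\xi=a/(2q)$, with $a$ odd and coprime to $q$. We call such $\xi$ *resonant*.

A simple pole $\kappa$ contributes $w_\kappa\Pi_\kappa$, where $w_\kappa=r_\kappa e^{-2\kappa B}$ and

$$r_n=-\frac{G(n)^2}{\pi}\cot\frac{\pi n}{2\xi},\qquad R_k:=r_{2k\xi}=\frac{\xi\,G(2k\xi)^2}{\pi}\tan\pi k\xi .\tag{6}$$

With $y=e^{-4\xi B}$, these weights are $r_nx^n$ and $R_ky^k$.

For resonant $\xi$, the odd multiples $\kappa$ of $a$ are double poles. With $\zeta=Be^{-2aB}$, each contributes

$$\frac{4\xi}{\pi^2}G(\kappa)^2\,\zeta x^{\kappa-a}\,\Pi_\kappa+x^\kappa\times(\text{an operator independent of }B).\tag{7}$$

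For nonresonant $\xi$, the Neumann series of $(1-T)^{-1}$ gives formal power series in $x$ and $y$. They are sums over paths, as in Ref. [7]:

$$\mathcal M=\sum_jg_jx^jS_{0,2j+1},\qquad \mathcal E=2\sum_{i,j}g_ig_jx^{i+j}S_{2i+1,2j+1},$$

$$S_{\alpha,\beta}=\frac1{\alpha+\beta}+\sum_{\ell\ge1}\ \sum_{\kappa_1,\dots,\kappa_\ell}\frac{w_{\kappa_1}\cdots w_{\kappa_\ell}}{(\alpha+\kappa_1)(\kappa_1+\kappa_2)\cdots(\kappa_\ell+\beta)} .\tag{8}$$

Each $\kappa_i$ runs over the poles, and each coefficient is a finite sum. On these series, $\partial=d/dB$ acts as $-2x\partial_x-4\xi y\partial_y$.

## III. Results: Expansion to All Orders

Put $X=\mu^2$, $Y=\mu^{4\xi}$ and $\lambda_{jk}=2j+4k\xi$. For resonant $\xi$, also put $Z=\mu^{2a}\ln(1/\mu)$.

**Theorem 1.** *For every $-1<\Delta<1$, the function $F$ has an asymptotic expansion $\Phi$ to all orders as $m\to0$. It may be differentiated term by term any number of times.*

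*(a) For nonresonant $\xi$, $\Phi=\sum_{j,k\ge0}c_{jk}X^jY^k$, where*

$$c_{jk}=\frac{1}{2+\lambda_{jk}}\,[x^jy^k]\ \mathcal M^{-2-\lambda_{jk}}\,(2-\partial)\mathcal E\tag{9}$$

*and $[x^jy^k]$ extracts a coefficient.*

*(b) For resonant $\xi$, $\Phi$ is a power series in $X,Y,Z$ with constant term $1$. The coefficient of $Z$ is*

$$c_Z=-\frac{4G(a)^2}{\pi^2q(1+a)^2}.\tag{10}$$

*Proof. Step 1: complex $B$.* We use operator norms on $L^1(0,\infty)$, for which $\|\Pi_z\|\le1/\operatorname{Re}z$. For $\operatorname{Re}B\ge1$, choose $\eta=1/(1+|\operatorname{Im}B|)$ in Eq. (4). On the horizontal sides of $\mathcal C$ we have $|G^2D|\le C\eta^{-2}$, since $|\tan z|$ and $|\cot z|$ are at most $\coth|\operatorname{Im}z|$.

Let $T^\Lambda$ be the sum of the residues to the left of a regular point $\Lambda\ge\kappa_0$. Moving the vertical side of $\mathcal C$ to $\Lambda$ gives

$$\|T-T^\Lambda\|\le C_\Lambda(1+|\operatorname{Im}B|)^2e^{-2\Lambda\operatorname{Re}B}.\tag{11}$$

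The constant $C_\Lambda$ stays bounded as long as $\Lambda$ keeps a fixed distance from both families of poles. Consider the domain

$$\Omega_L=\{B:\ \operatorname{Re}B>L+\kappa_0^{-1}\ln(1+|\operatorname{Im}B|)\}.$$

Since $T^{\kappa_0}=0$, Eq. (11) shows that on $\Omega_L$

$$\|T\|\le Ce^{-2\kappa_0L},\qquad \|T-T^\Lambda\|\le C_\Lambda e^{-2(\Lambda-\kappa_0)\operatorname{Re}B}.$$

Also $g-e_1=O(e^{-2L})$ in $L^1\cap L^\infty$. Fix $L$ large. Then $\mathcal M$ and $\mathcal E$ are holomorphic in $\Omega_L$, with $|\ln\mathcal M|\le1/4$ and $|\mathcal E|\le2$.

*Step 2: elimination of $B$.* Write $\mu=e^{-t}$ and $B=t+b$. The first equation in (5) becomes

$$b=\ln\mathcal M(t+b).\tag{12}$$

For $t\in\Omega:=\Omega_{L+2+2/\kappa_0}$, the disc of radius $2$ about $t$ lies in $\Omega_L$. By Cauchy's estimate, the right side of Eq. (12) is a contraction of $|b|\le1$ with constant $1/4$. Its fixed point is holomorphic in $t$ and real for real $t$. Thus $F$ extends to a holomorphic function of $t\in\Omega$, with $|F|\le2e^{1/2}$.

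*Step 3: truncation.* Replace $T$ by $T^\Lambda$, which is a polynomial in $x,y,\zeta$ without constant term. The resulting $\mathcal M^\Lambda$ and $\mathcal E^\Lambda$ are analytic near $(x,y,\zeta)=0$ and equal $1$ there. The truncated form of Eq. (12) is

$$b=\ln\mathcal M^\Lambda\!\left(Xe^{-2b},\,Ye^{-4\xi b},\,(Z+bX^a)e^{-2ab}\right),$$

where the last argument is absent for nonresonant $\xi$. The implicit function theorem gives a solution analytic in $X,Y,Z$ near $0$. We therefore get an analytic approximation $\Phi^\Lambda(X,Y,Z)$ to $F$.

The three variables tend to zero as $\operatorname{Re}t\to\infty$ in $\Omega$. The truncated solution satisfies Eq. (12) up to $O(e^{-2(\Lambda-\kappa_0)\operatorname{Re}t})$. By the contraction property, $F-\Phi^\Lambda$ is of the same order.

Give $X,Y,Z$ the weights $2,4\xi,2a$. Poles beyond $\Lambda$ do not affect Taylor coefficients of weight below $2\Lambda$. These coefficients therefore stabilize and define $\Phi$. Cauchy's estimate on unit discs about real $t$ justifies differentiation. For nonresonant $\xi$, we have proved that for every $\Lambda$

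$$F(t)=\sum_{\lambda_{jk}\le\Lambda}c_{jk}e^{-\lambda_{jk}t}+O(e^{-\Lambda\operatorname{Re}t})\quad\text{uniformly in }\Omega .\tag{13}$$

*Step 4: coefficients.* Since $X=x\mathcal M^2$ and $Y=y\mathcal M^{4\xi}$, we have $\mathcal E=\sum c_{j'k'}x^{j'}y^{k'}\mathcal M^{2+\lambda'}$, with $\lambda'=\lambda_{j'k'}$. Insert this in the right side of Eq. (9), and write $\lambda=\lambda_{jk}$. The term $(j',k')$ contributes

$$\frac{2+\lambda'}{2+\lambda}\,c_{j'k'}\,[x^{j-j'}y^{k-k'}]\ \mathcal M^{\lambda'-\lambda}(1-\partial\ln\mathcal M).$$

For $(j',k')=(j,k)$ this equals $c_{jk}$. For the other terms with $j'\le j$ and $k'\le k$, the series is $(1+\partial/(\lambda-\lambda'))\mathcal M^{\lambda'-\lambda}$. Its required coefficient vanishes, because $\partial=\lambda'-\lambda$ on that monomial. This proves Eq. (9).

Finally, a term $w\Pi_\kappa$ in $T$ changes $F$ at first order by

$$\frac{2w}{(1+\kappa)^2}-\frac{2w}{\kappa(1+\kappa)}=-\frac{2w}{\kappa(1+\kappa)^2}.\tag{14}$$

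Together with Eq. (7), this gives Eq. (10). ∎

The first amplitudes are

$$c_{10}=-\frac{G(3)}{3G(1)}+\frac{G(1)^2}{2\pi}\cot\frac\pi{2\xi},\qquad c_{01}=-\frac{G(2\xi)^2\tan\pi\xi}{\pi(1+2\xi)^2},\tag{15}$$

$$c_{02}=\frac{R_1^2}{2\xi^2(1+2\xi)^2}-\frac{R_2}{2\xi(1+4\xi)^2}.$$

For resonant $\xi$, the formula for $c_{10}$ remains valid if $a>1$, and that for $c_{01}$ if $q>1$, since the relevant pole is then simple.

## IV. Comparison with Known Solutions

The two amplitudes in Eq. (15) are not new [3,5]. Three limits provide checks on the formulas above.

At $\Delta=0$ we have $G=1$ and $T=0$. Equation (5) gives $m=(2/\pi)\arctan e^{-B}$ and $\epsilon(m)-\epsilon(0)=(1-\cos\pi m)/\pi$, which is the free-fermion result.

At $\Delta=1/2$, Eq. (10) gives $F=1+\frac13m^2\ln|m|+O(m^2)$. This agrees, after a Legendre transformation, with the zero-temperature limit of Eq. (3.6) of Ref. [3].

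As $\Delta\to1$, we find $c_{02}/c_{01}^2=-1/(2\xi)-1+O(\xi)$. The renormalization-group formula (4.6) of Ref. [3] gives the same two terms at large spin.

## V. Anomaly and Small Denominators

### A. Convergence criterion

The residue $R_k$ is large when $k\xi$ is close to a half-odd integer. Such denominators can destroy the convergence of a power series [12]. However, $c_{0k}$ combines $R_k$ with products of earlier residues, so cancellations could occur when $B$ is eliminated. The next theorem shows that they cannot restore convergence.

**Theorem 2.** *(a) For irrational $\xi$, there is a constant $C=C(\xi)$ such that, for all $n\ge1$,*

$$C^{-1}\tau_n\le\max_{k\le n}|c_{0k}|^{1/k}\le C\tau_n .\tag{16}$$

*(b) If $\xi$ is rational or $\sup_n\tau_n<\infty$, then $\Phi$ converges absolutely to $F$ for all sufficiently small $m$. Otherwise, for every $m\ne0$, the terms of $\Phi$ are unbounded, as are those of the series for $\chi^{-1}$ and $A$.*

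The amplitudes $c_{0k}$ are obtained by setting $x=0$. In Secs. V B and V C we do so, and we allow $(R_k)$ to be an arbitrary sequence. Write $\kappa_k=2k\xi$, $w_k=R_ky^k$ and $\phi(Y)=\sum_kc_{0k}Y^k$. Then

$$\mu=e^{-B}S_{0,1},\qquad Y=yS_{0,1}^{4\xi},\qquad e^{-2B}S_{1,1}=\tfrac12\mu^2\phi(Y).\tag{17}$$

All identities in these two subsections are between formal series in $y$, multiplied by powers of $e^{-B}$.

### B. Recovering the residues from the energy

For $\alpha\ge0$, define $U_\alpha$ by

$$U_\alpha=1+\sum_k\frac{w_kU_{\kappa_k}}{\alpha+\kappa_k}.\tag{18}$$

This system has a unique solution, since each $w_k$ is divisible by $y$. The solution is the path sum (8) with the last denominator of each term removed. Put

$$\phi_1=\phi+2\xi Y\phi',\qquad \phi_2=1+4\xi Y\phi_1'/\phi_1 .$$

**Lemma.** *The series $\phi$ determines $y$ and $U_0$ through*

$$y=Y\exp\int_0^Y\frac{\phi_2(s)^{1/2}-1}{s}\,ds,\qquad U_0=\phi_1(Y)^{-1/2}\phi_2(Y)^{-1/4}.\tag{19}$$

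*Proof.* We first derive two differential relations. They are of Gelfand–Levitan type, and are known for Bethe-ansatz integral equations [7,13].

The operator $\alpha+\beta-\partial$ multiplies each term of Eq. (8) by the sum of its denominator factors. Cancelling one factor cuts the path into two pieces. Hence

$$(\alpha+\beta-\partial)S_{\alpha,\beta}=U_\alpha U_\beta .\tag{20}$$

Next let $L_\alpha=\partial^2-2\alpha\partial$. Since $\partial w_k=-2\kappa_kw_k$, any series $U$ satisfies

$$L_\alpha(w_kU)=w_kL_{\kappa_k}U-2(\alpha+\kappa_k)\,\partial(w_kU).$$

Thus $L_\alpha U_\alpha$ solves Eq. (18) with the term $1$ replaced by $V=-2\partial\sum_kw_kU_{\kappa_k}$. Uniqueness gives $L_\alpha U_\alpha=VU_\alpha$. In terms of $\psi_\alpha=e^{-\alpha B}U_\alpha$, this reads

$$\partial^2\psi_\alpha=(\alpha^2+V)\psi_\alpha .\tag{21}$$

Set $h=\psi_1/\psi_0$. Equations (17) and (20) give

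$$\partial\mu=-\psi_0\psi_1=-\psi_0^2h,\qquad \partial\left(\tfrac12\mu^2\phi\right)=-\psi_1^2=h\,\partial\mu .$$

Because $\partial Y=4\xi Y\partial\ln\mu$, the second relation implies $h=\mu\phi_1$. It follows that $\partial\ln h=\phi_2\,\partial\ln\mu$.

Equation (21) gives $\partial(\psi_0^2\partial h)=\psi_0\psi_1=-\partial\mu$. The derivative $\partial$ is injective on $e^{-B}$ times power series in $y$, so $\psi_0^2\partial h=-\mu$. Therefore

$$\partial\ln\mu=-\psi_0^2\phi_1,\qquad \partial\ln h=-\frac1{\psi_0^2\phi_1}.$$

The ratio of these two equations gives $\psi_0^2\phi_1=\phi_2^{-1/2}$, which is the formula for $U_0=\psi_0$. The first equation then becomes $y\,dY/dy=Y\phi_2^{-1/2}$. Integrating it gives the formula for $y$. ∎

### C. Proof of Theorem 2

*Part (a).* By Eqs. (9) and (14),

$$c_{0k}=-\frac{2R_k}{\kappa_k(1+\kappa_k)^2}+(\text{a polynomial in }R_1,\dots,R_{k-1}).$$

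The map $(R_k)\mapsto(c_{0k})$ is thus a triangular bijection of sequences. It commutes with multiplication of the $k$th entry by $s^k$. We prove two bounds, with constants depending only on $\xi$.

(i) *If all $|R_k|\le1$, then $|c_{0k}|\le C^k$.* The denominator factors in Eq. (8) are at least $\min(1,2\xi)$. On a fixed disc about $y=0$, the series therefore converge, with $|\mathcal M-1|\le1/2$ and $|\mathcal E|\le2$. Cauchy's estimate in Eq. (9) gives the bound.

(ii) *If all $|c_{0k}|\le1$, then $|R_k|\le C^k$.* On a fixed disc about $Y=0$, the functions $\phi_1$ and $\phi_2$ are holomorphic and uniformly $1+O(|Y|)$. By Eq. (19), $y=Y(1+O(|Y|))$ uniformly, so $Y(y)$ is holomorphic on a fixed smaller disc. There $U_0$ is holomorphic and uniformly bounded. Hence $|[y^k]U_0|\le C_1^k$.

On the other hand,

$$U_0-1=\sum_k\frac{w_k}{\kappa_k}+\sum_{\ell\ge2}\sum_{k_1,\dots,k_\ell}\frac{w_{k_1}\cdots w_{k_\ell}}{\kappa_{k_1}(\kappa_{k_1}+\kappa_{k_2})\cdots(\kappa_{k_{\ell-1}}+\kappa_{k_\ell})},$$

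and the $i$th denominator factor is at least $\kappa_{k_i}$. The series $P=\sum_k|R_k|y^k/\kappa_k$ therefore satisfies, coefficient by coefficient,

$$P\preceq\frac{C_1y}{1-C_1y}+\frac{P^2}{1-P}.$$

The corresponding equality has an analytic solution vanishing at $y=0$. By induction on the order, that solution majorizes $P$. This proves (ii).

Now fix $n$. Rescale one of the two sequences so that its first $n$ entries are at most $1$ in modulus, and replace its later entries by zero. Triangularity and the bounds (i) and (ii) show that $\max_{k\le n}|c_{0k}|^{1/k}$ and $\max_{k\le n}|R_k|^{1/k}$ agree up to a constant factor. For the actual residues (6), the ratio $R_k/\tan\pi k\xi$ lies between two positive constants. This proves Eq. (16).

*Part (b).* Suppose that $\xi$ is irrational and $\tau_n$ is unbounded. By Eq. (16), $\limsup|c_{0k}|^{1/k}=\infty$, so $c_{0k}Y^k$ is unbounded for every $Y\ne0$. Differentiation in $m$ does not change this, since it only adds a factor polynomial in $k$ and a fixed power of $m$.

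Suppose instead that $\xi$ is irrational and $\tau_n$ is bounded. For odd $n$, let $k$ be the integer nearest to $n/(2\xi)$. Then

$$\left|\sin\frac{\pi n}{2\xi}\right|\ge\frac{|n-2k\xi|}{\xi}\ge\frac{2}{\pi\xi}\,|\cos\pi k\xi| .$$

Both families of residues in Eq. (6) thus grow at most exponentially. If $\xi$ is rational, $D$ is periodic and $G,G'$ are bounded on the positive axis. The operator coefficients of all the residues, including those in Eq. (7), are then bounded.

In both cases the sum of all residues is analytic in $x,y,\zeta$ near $0$. The number of poles per unit interval is bounded, so we can let $\Lambda\to\infty$ in Eq. (11) with $C_\Lambda$ bounded. The sum therefore equals $T$ for large real $B$. Step 3 of Sec. III now applies without truncation and gives $F=\Phi$. ∎

**Corollary.** *The expansion converges for all $\Delta$ outside a set of Hausdorff dimension zero. For any prescribed sequence $(Q_n)$, there is a dense $G_\delta$ set of $\Delta$ on which $\max_{k\le n}|c_{0k}|^{1/k}>Q_n$ infinitely often.*

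*Proof.* An irrational $\xi$ with unbounded $\tau_n$ lies within $2^{-k}$ of a fraction $(2j+1)/(2k)$ for infinitely many $k$. It is therefore a Liouville number, and these form a set of Hausdorff dimension zero.

For each $n_0$, the irrational $\xi$ with $|\tan\pi n\xi|>(n|Q_n|+1)^n$ for some $n\ge n_0$ form a dense open subset of the irrationals. Baire's theorem and Eq. (16) give the second assertion. ∎

Taking $Q_n=e^n$ shows that, on a dense set, the amplitudes obey no bound of the form $C^k(k!)^s$. An explicit case of divergence is $\xi=\sum_i2^{-n_i}$ with $n_1=1$ and $n_{i+1}=4^{n_i}$, as one sees by taking $k=2^{n_i-1}$.

### D. Summation of the divergent series

The series still determines the energy. The idea of using holomorphy in a logarithmic domain to compensate small denominators is due to Écalle [14]. We give a direct argument.

Put $\delta=\kappa_0/2$. Let $\Theta_n(\lambda)$ be the probability that a sum of $n$ independent variables, each uniform on $[0,\delta]$, exceeds $\lambda$. It vanishes for $\lambda\ge n\delta$, so the sum below is finite.

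**Theorem 3.** *For every nonresonant $\xi$, there are $m_1,C>0$ such that*

$$\Big|F-\sum_{j,k}\Theta_n(\lambda_{jk})\,c_{jk}X^jY^k\Big|\le C\,2^{-n}$$

*for all $n\ge1$ and $0<|m|<m_1$. The constants can be chosen uniformly for nonresonant $\xi$ in any compact subinterval of $(0,\infty)$.*

*Proof.* Let $J(z)=(e^{\delta z}-1)/(\delta z)$. Let $\Gamma_c$ be the contour $z=c+\kappa_0^{-1}\ln(1+|s|)+is$, with $s$ running from $-\infty$ to $\infty$. On and to the left of $\Gamma_c$, with $s=\operatorname{Im}z$,

$$|J(z)|\le\frac{1+e^{\delta c}(1+|s|)^{1/2}}{\delta|z|}.\tag{22}$$

This bound allows us to move the vertical line in Perron's formula to $\Gamma_1$. For $\lambda\ge0$ we get

$$\Theta_n(\lambda)=\frac1{2\pi i}\int_{\Gamma_1}e^{-\lambda z}J(z)^n\frac{dz}z .$$

For large real $t$, consider

$$I_n=\frac1{2\pi i}\int_{\Gamma_1}F(t+z)J(z)^n\frac{dz}{z}.$$

Insert Eq. (13) with $\Lambda=n\delta$. To the right of $\Gamma_1$, the remainder contributes a holomorphic integrand of size $O(|z|^{-n-1})$, whose integral vanishes. Hence $I_n$ is the weighted sum in the theorem.

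The distance from $0$ to $\Gamma_{-c}$ tends to infinity with $c$. By Eq. (22), we can fix $c$ so that $|J|\le1/2$ on $\Gamma_{-c}$. For large $t$, the contour $t+\Gamma_{-c}$ lies in $\Omega$. Moving $\Gamma_1$ to $\Gamma_{-c}$ collects the residue $F(t)$ at $z=0$. The remaining integral is at most

$$\frac{2^{1-n}\sup_\Omega|F|}{2\pi}\int_{\Gamma_{-c}}\left|\frac{J(z)}z\right||dz|=C\,2^{-n}.$$

The constants depend only on $\kappa_0$, $m_0$ and the number $L$ of Sec. III, all of which are controlled locally uniformly in $\xi$. ∎

## VI. Anomalies of $\chi^{-1}$ and $A$

Let $n_*$ be the smallest $n$ for which $\epsilon^{(n)}(m)$ is unbounded as $m\downarrow0$.

**Theorem 4.** *For all $-1<\Delta<1$, $\chi^{-1}\to\pi v/K$ as $m\to0$. The anomalies of the higher derivatives are as follows.*

| Anisotropy | First singular terms of $\epsilon$ | $n_*$ |
|---|---|---|
| $4\xi$ not an integer | $\lvert m\rvert^{2+4\xi}$ | $\lceil2+4\xi\rceil$ |
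| $4\xi\equiv2\pmod4$ | $m^{2+4\xi}\ln\lvert m\rvert$ | $2+4\xi$ |
| $4\xi$ odd | $\lvert m\rvert^{2+4\xi}$, and later $m^{2+8\xi}\ln\lvert m\rvert$ | $2+8\xi$ |
| $\xi$ an integer | none | none |

*In particular, $\epsilon$ is smooth at $m=0$ if and only if $\Delta=-\cos(\pi/n)$ for an integer $n\ge2$. It is then analytic at $m=0$.*

*Proof.* If $2\xi$ is not an integer, then $c_{01}\ne0$ by Eq. (15), and every term of lower order in $\Phi$ is an even power of $m$. This gives the first row and the first term of the third row.

In the second row, $q=1$ and $a=2\xi$. In the third, $q=2$ and $a=4\xi$. All exponents are integers in these cases, and they are even in the second row. The first divergence as $m\downarrow0$ thus comes from the first logarithm, $m^{2+2a}\ln m$. Its amplitude is nonzero by Eq. (10).

If $\xi$ is an integer, all $R_k$ vanish. Then $\Phi$ is a series in $m^2$, which converges to $F$ by Theorem 2. This case is $\gamma=\pi-\pi/(1+\xi)$. ∎

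For the fourth derivative, Eqs. (10) and (15) give the leading behavior as $m\downarrow0$:

$$A\simeq\begin{cases}
\dfrac{12\pi v}{Km_0^2}\,c_{10}, & -1<\Delta<\frac12,\\[2mm]
4\sqrt3\,\pi\ln m, & \Delta=\frac12,\\[2mm]
\dfrac{48\pi}{5}\sin\dfrac\pi5\,\ln m, & \Delta=\cos\frac\pi5,\\[2mm]
\dfrac{4v\xi(1-16\xi^2)G(2\xi)^2\tan\pi\xi}{K(1+2\xi)\,m_0^2}\,\mu^{4\xi-2}, & \text{all other }\frac12<\Delta<1 .
\end{cases}$$

Thus $A\to-\infty$ for $1/2\le\Delta\le\cos(\pi/5)$, and $A\to+\infty$ for $\cos(\pi/5)<\Delta<1$. At the point $x_T=5/2$ left open in Ref. [1], $A$ diverges logarithmically and $\epsilon'''$ jumps at $m=0$. In the region $\Delta<0$, also left open there, $A$ stays finite, and the table gives the first higher derivative that diverges.

These results have a consequence for the finite differences used in Ref. [1],

$$\epsilon^{(4)}(N,M/N)=N^3\sum_{j=-2}^{2}(-1)^j\binom4{j+2}E(N,M+j).$$

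For $1/2\le\Delta<1$, their largest modulus on any fixed neighborhood of $m=0$ tends to infinity with $N$. Indeed, a fourth difference quotient of step $j/N$ is an average of those of step $1/N$. A bound along a subsequence of $N$ would therefore bound $A$ near zero.

## VII. Conclusion

We determined the zero-magnetization anomaly of the infinite XXZ chain to all orders throughout $-1<\Delta<1$. The divergence of $A$ at $\Delta\ge1/2$ is one member of a hierarchy that covers every anisotropy except $\Delta=-\cos(\pi/n)$.

The growth of the umklapp amplitudes is governed by $|\tan\pi k\xi|$. As a result, the weak-field expansion converges for almost every anisotropy and diverges on a dense set. The weighted sums of Theorem 3 recover the exact energy at small $m$ in the divergent cases as well.

We have not determined the exact radius of convergence, or the finite-size corrections at fixed $M$. The endpoint $\Delta=1$, where the expansion runs in inverse logarithms [15], is also outside our theorems.
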